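\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\SvN}{S_{\rm vN}}

\begin{document}

\title{A many-body derivation of the logarithmic law of information entropy and of the $r^{-2}$ entropic force}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Panos and Moustakidis obtained an $r^{-2}$ dependence of the entropic force $F_e=-\lambda\,\partial S/\partial A$ from the relation $S=a+b\ln N$, which for finite systems rests on fits and semiclassical models. Here both laws are proved for large systems and their coefficients are determined. For uniform quantum matter, with any interaction and at any temperature, $r^2F_e\to-3\lambda(1-f)/8\pi$, where $f$ is the condensate fraction. For fermions $f=0$, and only a finite kinetic energy per particle is assumed. For fermions in a class of mean fields, and for the exact ground states of neutral atoms, we prove $S=a+\ln N$ with a power-law error and identify $a$ through a position-momentum mutual information. Atoms, which were excluded before, obey an inverse-square law of repulsive sign in their bulk radius. For a trapped condensate $b=0$ and the Newtonian term is absent.
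\end{abstract}

For a non-negative function $w$ let $H[w]=-\int w\ln w$. The information entropy of a system of $N$ particles is
\begin{equation}
S=S_r+S_k=H[\rho]+H[n].
\end{equation}
Here $\rho$ and $n$ are the position and momentum densities of the one-body density matrix (OBDM) $\sigma$, summed over the $\nu$ internal states and normalized to unit trace. We set $\hbar$ and the particle mass equal to one, and $C$ denotes constants independent of the size of the system.

Gadre \cite{Gadre} found $S\simeq6.65+\ln N$ in the Thomas-Fermi (TF) model of atoms. Massen and Panos \cite{MP} conjectured that
\begin{equation}
S=a+b\ln N
\label{law}
\end{equation}
is universal for fermions in a mean field, and Ref.~\cite{MMP} extended the conjecture to bosons. The fitted slopes are $0.86$ for nuclei, $0.907$ for clusters and $0.068$ for trapped bosons. A recent study still treats (\ref{law}) as empirical and the meaning of $b$ as open \cite{Salazar}.

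Following Verlinde \cite{Verlinde} and Plastino et al.\ \cite{Plastino}, Panos and Moustakidis \cite{PM} considered the force
\begin{equation}
F_e=-\lambda\frac{\partial S}{\partial A},\qquad A=4\pi r^2,\quad\lambda>0 .
\label{force}
\end{equation}
With (\ref{law}) and $r\propto N^\alpha$ they obtained $F_e=-b\lambda/(8\pi\alpha r^2)$. This differentiates an approximate formula, leaves $b$ to be fitted, and does not cover atoms. We address these three points. The proofs are given in Appendices I--V.

We begin with uniform matter. Take any translation-invariant state of density $\varrho$ with finite kinetic energy per particle. Its unnormalized OBDM is $\varrho\int e^{i{\bf k}\cdot({\bf r}-{\bf r}')}d\mu({\bf k})$, where $\mu$ is a probability measure. We require
\begin{equation}
d\mu=[f\,\delta({\bf k})+n_0({\bf k})]\,d{\bf k},\qquad \int n_0^{\,q}<\infty\ \text{ for some } q>1 .
\label{mu}
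\end{equation}
For fermions this is automatic, because the Pauli principle gives $f=0$ and $n_0\le\nu/(8\pi^3\varrho)$. For bosons it is a hypothesis: the usual decomposition into a condensate of fraction $f$ and a regular part.

The part of the system within radius $r$ is selected by multiplying the OBDM by $\chi({\bf r}/r)\chi({\bf r}'/r)$. Here $\chi\not\equiv0$ is smooth, $0\le\chi\le1$, and $\chi$ vanishes outside the unit ball. Its edge may be arbitrarily thin, and the smoothness keeps the kinetic energy finite. The mean particle number is $N=\varrho r^3\int\chi^2$. Put $u=\chi/\|\chi\|_2$ and $K=|\hat u|^2$, where $\hat u$ is the unitary Fourier transform.

\medskip\noindent
{\bf Result 1.} {\it $S$ is continuously differentiable in $r$, and as $r\to\infty$
\begin{align}
S&=a+(1-f)\ln N+o(1),\label{R1a}\\
F_e&=-\frac{3\lambda}{8\pi r^2}\,\bigl[1-f+o(1)\bigr],\label{R1b}
\end{align}
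where $a=H[u^2]+H[fK]+H[n_0]-(1-f)\ln(\varrho\int\chi^2)$.}

\medskip
Thus $b$ is the fraction of particles outside the condensate. The electron gas, liquid $^3$He and nuclear matter all have the coefficient $3\lambda/8\pi$, however strong their correlations are. An ideal Bose gas below its critical temperature has $b=(T/T_c)^{3/2}$. The force in (\ref{R1b}) is the exact derivative (\ref{force}), and its leading term does not depend on $\chi$.

We turn to finite systems. Choose a length $\ell$ and introduce
\[
x={\bf r}/\ell,\qquad p=\varepsilon\ell\,{\bf k},\qquad(2\pi\varepsilon)^3=\nu/N .
\]
If $\rho$ and $n$ now denote the densities of $x$ and $p$, then
\begin{equation}
S=\ln(8\pi^3N/\nu)+H[\rho]+H[n].
\label{scaled}
\end{equation}
Let $G$ be the centered Gaussian density with variance $s^2$ per coordinate. The coherent states and the Husimi distribution are
\[
\xi_{x,p}(y)=\sqrt{G(y-x)}\,e^{ip\cdot y/\varepsilon},\qquad
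m(x,p)=\frac N\nu\langle\xi_{x,p},\sigma\xi_{x,p}\rangle .
\]
For a phase-space probability density $w$, let $w_1$ and $w_2$ be its position and momentum marginals, and let $I[w]=H[w_1]+H[w_2]-H[w]$ be their mutual information. With $\SvN=-\Tr\sigma\ln\sigma$, the quantity
\[
\Delta=H[m]+\ln(N/\nu)-\SvN
\]
is the excess of the Wehrl entropy \cite{Wehrl} over the von Neumann entropy.

\medskip\noindent
{\bf Result 2.} {\it Every OBDM with finite second moments of $x$ and $p$ satisfies
\begin{equation}
\bigl|\,S-\SvN-3\ln2\pi-I[m]\,\bigr|\le\Delta .
\label{R2a}
\end{equation}
For fermions, let $\omega$ be the indicator function of any phase-space region $\Omega$ of volume one. Let $\eta=1-\int_\Omega m$, and let $B\ge1$ be an upper bound on $\int(x^2+p^2)m$ and $\int(x^2+p^2)\omega$. Then}
\begin{equation}
\Bigl|\,S-\ln\frac{8\pi^3N}{\nu}-I[\omega]\,\Bigr|\le4\eta\Bigl(7+3\ln B+5\ln\frac1\eta\Bigr).
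\label{R2b}
\end{equation}

The bound holds for every $N$ and for arbitrarily correlated states. We use it with $\Omega$ equal to the classical Fermi sea, so that $\eta$ is the fraction of particles outside the sea. Two kinds of system are treated.

(i) {\it Mean fields.} The fermions fill the lowest levels of $\hat h=-\frac12\varepsilon^2\nabla_x^2+U_N(x)$, in a suitable unit of energy. Open shells are allowed. We assume the following.
\begin{itemize}
\item $U_N=V+W_N$, where $V\ge0$ has bounded second derivatives. The $W_N$ are uniformly bounded, and $\|W_N-W\|_1=O(\varepsilon)$ for some integrable $W$ of bounded variation.
\item There are constants $h_1<h_2$ such that, for large $N$, the occupied levels lie below $h_1$ and $U_N\ge h_2$ outside a fixed ball.
\item With $U=V+W$ and $h=p^2/2+U$, the region $\Omega=\{h<h_F\}$ is bounded and has volume one for some $h_F$.
\end{itemize}
The harmonic oscillator is in this class. So is a Woods-Saxon well of radius $r_0N^{1/3}$ and fixed diffuseness, provided that its fixed depth exceeds $k_F^2/2$, where $k_F=(9\pi/2\nu)^{1/3}/r_0$. This includes the sodium clusters of Ref.~\cite{PM}, where the two energies are $6$ eV and $2.8$ eV.

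(ii) {\it Atoms.} The state is any exact ground state of
\begin{equation}
{\cal H}=\sum_i\Bigl(-\frac12\nabla_i^2-\frac Z{|{\bf r}_i|}\Bigr)+\sum_{i<j}\frac1{|{\bf r}_i-{\bf r}_j|}
\end{equation}
with $N=Z$ and $\nu=2$. Here $\Omega$ is the Fermi sea of the TF atom.

\medskip\noindent
{\bf Result 3.} {\it With $\delta=1/9$ in case (i) and $\delta=2/77$ in case (ii),}
\begin{equation}
S=\ln N+\ln\frac{8\pi^3}{\nu}+I[\omega]+O(N^{-\delta}\ln N).
\label{R3}
\end{equation}

This proves the conjecture of Ref.~\cite{MP} for class (i) at large $N$, with the single slope $b=1$. It also proves Gadre's formula for the fully correlated atom, since the constant in (\ref{R3}) is then that of the TF model. The exponents $\delta$ are not claimed to be optimal.

For the Woods-Saxon well $\Omega$ is a product of two balls, so $I[\omega]=0$ and $a=\ln(8\pi^3/\nu)$. For the oscillator $\Omega$ is a six-dimensional ball, and $I[\omega]=\ln6\pi-5/2$.

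In these two examples and for atoms, let $r$ be the radius of the centered sphere containing a fixed fraction $\theta\in(0,1)$ of the particles. Appendix III shows that
\begin{equation}
r=r_\theta N^\alpha\,[1+O(N^{-\delta})],
\label{radius}
\end{equation}
with $\alpha=1/3$ for the Woods-Saxon well, $\alpha=1/6$ for an oscillator of fixed frequency, and $\alpha=-1/3$ for atoms.

Since $N$ is an integer, (\ref{force}) is now a difference quotient between $N$ and $N(1+t)$. By (\ref{R3}) and (\ref{radius}), the entropy changes by $\ln(1+t)+O(N^{-\delta}\ln N)$ and the area by $4\pi r^2[(1+t)^{2\alpha}-1+O(N^{-\delta})]$. For $N^{-\delta}\ln N\ll t\ll1$ we therefore have
\begin{equation}
F_e=-\frac{\lambda}{8\pi\alpha r^2}\Bigl[1+O(t)+O\Bigl(\frac{\ln N}{tN^{\delta}}\Bigr)\Bigr].
\label{Ffinite}
\end{equation}
The Woods-Saxon well has the same coefficient as uniform Fermi matter. For atoms $r^2F_e\to+3\lambda/8\pi$. The force is repulsive because the bulk of the electron cloud contracts as $N$ grows. The shell oscillations that led to the exclusion of atoms in Ref.~\cite{PM} affect this radius only within the error term of (\ref{radius}). We make no claim for the valence radius or for steps of one particle.

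The remaining example of Ref.~\cite{PM} is the Gross-Pitaevskii ground state in an isotropic harmonic trap, with a fixed positive scattering length.

\medskip\noindent
{\bf Result 4.} {\it For this state $S=S_\infty+O(N^{-1/10}\ln N)$ with a finite constant $S_\infty$. The difference quotient between $N$ and $2N$ gives $F_e=O(r^{-5/2}\ln r)$.}

\medskip
The fitted slope $0.068$, and the Newtonian force derived from it, therefore do not survive at large $N$. This agrees with Result 1 at $f=1$.

We close by comparing with the nearest earlier work. Rumin \cite{Rumin} and Frank and Lieb \cite{FL} proved lower bounds which give $S\ge\ln(8\pi^3N/\nu)$ for fermions. Together with the moment bounds of Ref.~\cite{GB}, they yield $S=\ln N+O(1)$ whenever $\langle{\bf r}^2\rangle\langle{\bf k}^2\rangle=O(N^{2/3})$. Such an estimate determines neither $a$ nor the force (\ref{Ffinite}). Inequality (\ref{R2a}) shows that the slack in the Frank-Lieb bound equals $I[m]$ to within $\Delta$. It also makes quantitative the remark of Ref.~\cite{PM} that $S$ measures position-momentum correlations.

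Convergence of fermionic ground states to TF theory is known in several senses \cite{LS,FLS,Cardenas}, and our energy estimates use the coherent-state method of Ref.~\cite{LiebRMP}. Convergence of states does not by itself control $S$. Inequality (\ref{R2b}) supplies that step.

Biswas and Ghosh \cite{BG} inserted TF profiles into $S$. In our normalization they found $5.950+\ln N$ for trapped polarized fermions and the constant $7.090$ for a condensate. Results 3 and 4 show that these TF expressions are the true asymptotics, and they bound the errors.

For infinite Fermi systems, Refs.~\cite{MM,PM} put $S_r$ equal to the logarithm of the volume and keep the bulk momentum distribution. Result 1 includes the change of that distribution with $r$, which produces the factor $1-f$. Its counterparts in information theory are R\'enyi's information dimension \cite{Renyi}, for (\ref{R1a}), and the MMSE dimension of Wu and Verd\'u \cite{WV}, which for Gaussian noise corresponds to (\ref{R1b}).

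All our statements concern the prescription (\ref{force}). As in Refs.~\cite{Plastino,PM}, $\lambda$ remains free, and the gravitational constant is not derived.

\section*{Appendix I}

Here we prove Result 1. For a function $P({\bf k})$ write $P_r({\bf k})=r^3P(r{\bf k})$, and let a dot denote $r\,\partial/\partial r$. The localized OBDM is the mixture, with weight $\mu$, of the wave packets $r^{-3/2}u({\bf r}/r)e^{i{\bf k}\cdot{\bf r}}$. Its momentum density is $g_0+g$, with $g_0=fK_r$ and $g=n_0*K_r$. Since $S_r=H[u^2]+3\ln r$ and $H[g_0]=H[fK]-3f\ln r$,
\begin{equation}
S=3(1-f)\ln r+H[u^2]+H[fK]+H[g]-Q,
\label{split}
\end{equation}
where
\[
Q=H[g_0]+H[g]-H[g_0+g]=\int\Bigl[g\ln\Bigl(1+\frac{g_0}g\Bigr)+g_0\ln\Bigl(1+\frac g{g_0}\Bigr)\Bigr].
\]
If $f=0$ or $f=1$, then $Q=0$. It suffices to show that $H[g]\to H[n_0]$ and that $\dot H[g]$, $Q$ and $\dot Q$ tend to zero.

For $r\ge1$ we have $\int g^q\le\int n_0^q$ and $\int(1+|{\bf k}|)^{1/2}g\le C$. H\"older's inequality turns the second bound into $\int g^{7/8}\le C$. Hence
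\begin{equation}
\int g\,(1+\ln^4g)\le C\int(g^{7/8}+g^q)\le C .
\label{log4}
\end{equation}
In particular $\int_Eg|\ln g|\le C(\int_Eg)^{1/2}$ for every set $E$. Since $g\to n_0$ in $L^1$, Vitali's convergence theorem gives $H[g]\to H[n_0]$.

Next, $\dot K_r=L_r$ with $L=\nabla\cdot({\bf k}K)$, so that $\int L=0$. Put $v=(\frac32+{\bf k}\cdot\nabla)\hat u$ and $M=|v|^2$. Then $M$ is integrable and $L=2\,{\rm Re}\,(\hat u^*v)$. The Cauchy-Schwarz inequality gives
\begin{equation}
|\dot g|\le2\sqrt{g\,(n_0*M_r)},\qquad|\dot g_0|\le2\sqrt{g_0\,fM_r}.
\label{CS}
\end{equation}
For $w=g$, $g_0$ or $g+g_0$ it follows that
\[
|\dot w\,(1+\ln w)|\le2\sqrt{\mu*M_r}\cdot\sqrt w\,|1+\ln w| .
\]
The first factor is continuous in $r$ in the $L^2$ norm. The second is bounded in $L^2$ on compact intervals of $r$, by the argument for (\ref{log4}). By Vitali's theorem $\dot w(1+\ln w)$ is continuous in $r$ in the $L^1$ norm. The three entropies are therefore continuously differentiable, and we may differentiate under the integral sign.

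Split $\dot H[g]=-\int\dot g\ln g$ according to whether $|\ln g|$ exceeds a number $T$. By (\ref{log4}) and (\ref{CS}),
\[
|\dot H[g]|\le T\|\dot g\|_1+\frac2T\|M\|_1^{1/2}\Bigl(\int g\ln^4g\Bigr)^{1/2}\le T\|n_0*L_r\|_1+\frac CT .
\]
Because $\int L=0$, we have $\|n_0*L_r\|_1\to0$. Letting $r\to\infty$ and then $T\to\infty$ gives $\dot H[g]\to0$.

Finally, $\dot Q=\int[\dot g\ln(1+g_0/g)+\dot g_0\ln(1+g/g_0)]$. From $\ln(1+z)\le\sqrt z$ and (\ref{CS}) we obtain
\[
0\le Q\le2\int\sqrt{gK_r},\qquad
|\dot Q|\le2\int\sqrt{(n_0*M_r)K_r}+2\int\sqrt{gM_r}.
\]
In each product the first factor converges in $L^1$, so its integral over $|{\bf k}|<r^{-1/2}$ tends to zero. The integral of the second factor over $|{\bf k}|>r^{-1/2}$ also tends to zero. Cauchy-Schwarz on the two regions gives $Q\to0$ and $\dot Q\to0$.

Now (\ref{split}) yields (\ref{R1a}) and $\dot S\to3(1-f)$. Since $F_e=-\lambda\dot S/(8\pi r^2)$, this proves (\ref{R1b}). The proof of (\ref{R1a}) alone also applies to a sharp spherical edge, for which $K=O(|{\bf k}|^{-4})$.

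\section*{Appendix II}

Here we prove Result 2. The Frank-Lieb inequality \cite{FL} states that every density matrix with $\int\rho\ln_+\rho$ and $\int n\ln_+n$ finite obeys
\begin{equation}
H[\rho]+H[n]\ge\SvN+3\ln(2\pi\varepsilon).
\label{FLineq}
\end{equation}
Finite second moments imply this hypothesis, because $\sqrt\rho$ and $\sqrt n$ then lie in the Sobolev space $H^1$. They also make all three entropies finite.

The marginals of $m$ are $m_1=\rho*G$ and $m_2=n*\tilde G$, where $\tilde G$ is Gaussian with variance $\varepsilon^2/4s^2$ per coordinate. We claim that
\begin{equation}
0\le H[m_1]-H[\rho]\le\Delta,\qquad0\le H[m_2]-H[n]\le\Delta .
\label{key}
\end{equation}
The lower bounds follow from the concavity of $H$.

For the upper bound, let $G_y$ be multiplication by $G(\cdot-y)$, and define
\[
\sigma_y=\frac{G_y^{1/2}\sigma G_y^{1/2}}{m_1(y)},\qquad
\tau_y=\frac{\sigma^{1/2}G_y\sigma^{1/2}}{m_1(y)} .
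\]
The $\tau_y$ form the dual ensemble familiar from measurement theory \cite{Hall}. The states $\sigma_y$ and $\tau_y$ have the same nonzero eigenvalues. The position density of $\sigma_y$ is $\rho_y=\rho\,G(\cdot-y)/m_1(y)$, and its momentum density is $m(y,\cdot)/m_1(y)$. Applying (\ref{FLineq}) to $\sigma_y$ and averaging with weight $m_1(y)$ gives
\begin{equation}
\int m_1H[\rho_y]\,dy+H[m]-H[m_1]\ge\int m_1\SvN(\tau_y)\,dy+3\ln(2\pi\varepsilon).
\label{step1}
\end{equation}

Where $\rho(x)>0$, the kernel of $\sigma^{1/2}$ defines unit vectors $v_x=\sigma^{1/2}(\cdot,x)/\sqrt{\rho(x)}$. The channel $w\mapsto\int w(x)|v_x\rangle\langle v_x|\,dx$ maps $\rho$ to $\sigma$ and $\rho_y$ to $\tau_y$. Relative entropy does not increase under a channel \cite{OP}, so
\[
\Tr\tau_y(\ln\tau_y-\ln\sigma)\le\int\rho_y\ln(\rho_y/\rho).
\]
Averaging, and using $\int m_1\tau_y\,dy=\sigma$ and $\int m_1\rho_y\,dy=\rho$, we find
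\begin{equation}
\SvN(\sigma)-\int m_1\SvN(\tau_y)\,dy\le H[\rho]-\int m_1H[\rho_y]\,dy .
\label{step2}
\end{equation}
Since $3\ln(2\pi\varepsilon)=-\ln(N/\nu)$, (\ref{step1}) and (\ref{step2}) give $H[m_1]-H[\rho]\le\Delta$. The Fourier transform exchanges position and momentum and maps Gaussians to Gaussians, so the momentum bound follows as well. Inserting (\ref{key}) in (\ref{scaled}) proves (\ref{R2a}).

For fermions $\sigma\le\nu/N$. Therefore $0\le m\le1$ and $\SvN\ge\ln(N/\nu)$, and so $\Delta\le H[m]$. Define probability densities by
\[
(1-\eta)w_0=m\omega,\qquad\eta w_+=m(1-\omega),\qquad\eta w_-=(1-m)\omega .
\]
Then $m=(1-\eta)w_0+\eta w_+$ and $\omega=(1-\eta)w_0+\eta w_-$. For these mixtures, and for their marginals, the standard bound on the entropy of mixing gives
\begin{equation}
0\le H[(1-\eta)w_0+\eta w_\pm]-(1-\eta)H[w_0]-\eta H[w_\pm]\le\eta\ln(e/\eta).
\label{mix}
\end{equation}

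The second moments of $w_\pm$ are at most $B/\eta$. By comparison with a Gaussian, each marginal of $w_\pm$ has entropy at most $\Lambda=\frac32\ln(2\pi eB/3\eta)$. Also $w_\pm\le1/\eta$, so $H[w_\pm]\ge\ln\eta$. By subadditivity, $H[w_\pm]$ lies in $[\ln\eta,2\Lambda]$ and each marginal entropy lies in $[\ln\eta-\Lambda,\Lambda]$. Both intervals have length $2\Lambda-\ln\eta$.

Since $H[\omega]=0$, (\ref{mix}) shows that $H[m]$, $|H[m_1]-H[\omega_1]|$ and $|H[m_2]-H[\omega_2]|$ are each at most
\[
\eta\ln(e/\eta)+\eta(2\Lambda-\ln\eta)\le\eta\,[7+3\ln B+5\ln(1/\eta)].
\]
Together with (\ref{scaled}), (\ref{key}) and $\Delta\le H[m]$, this proves (\ref{R2b}).

\section*{Appendix III}

Here we prove Result 3 and (\ref{radius}). By (\ref{R2b}), Result 3 follows once $\eta=O(N^{-\delta})$ and $B$ is bounded by a power of $N$.

In both cases $\Omega=\{h<h_F\}$ for a classical energy $h(x,p)$. As $m-\omega\le0$ inside $\Omega$ and $m-\omega\ge0$ outside,
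\[
{\cal E}\equiv\int h\,(m-\omega)=\int|h-h_F|\,|m-\omega| .
\]
Since $\eta=\int_\Omega(1-m)$, for every $z>0$ we have
\begin{equation}
\eta\le{\rm vol}\{h_F-z<h<h_F\}+{\cal E}/z .
\label{bath}
\end{equation}
We estimate ${\cal E}$ with the trial OBDM $\sigma_\Omega=\int_\Omega|\xi_{x,p}\rangle\langle\xi_{x,p}|\,dx\,dp$. It has unit trace, obeys $\sigma_\Omega\le\nu/N$, and has position density $\omega_1*G$. With $\kappa=3\varepsilon^2/8s^2$, its kinetic energy is $\frac12\int p^2\omega+\kappa$. Similarly, $\frac12\int p^2m=\frac12\int p^2n+\kappa$.

\medskip\noindent
{\it Mean fields.} We have $\sigma\le(2\pi\varepsilon)^3\exp(h_1-\hat h)$. The potentials are uniformly bounded below, so the Feynman-Kac formula bounds the kernel of the exponential by $C\varepsilon^{-3}$. Hence $\rho\le C$. The kinetic energy of each occupied orbital is at most $h_1-\inf U_N$.

For an occupied orbital $\phi$ of energy $E$, and $\zeta=\min(|x|,R)$,
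\[
\int(U_N-E)\zeta^2|\phi|^2\le\langle\zeta\phi,(\hat h-E)\zeta\phi\rangle=\frac{\varepsilon^2}2\int|\nabla\zeta|^2|\phi|^2\le\frac{\varepsilon^2}2 .
\]
Outside a fixed ball $U_N-E\ge h_2-h_1>0$. Letting $R\to\infty$ gives $\int x^2|\phi|^2\le C$. Thus $B\le C$ for $\varepsilon\le s\le1$.

Filling the lowest levels minimizes the energy, so $\Tr\hat h\sigma\le\Tr\hat h\sigma_\Omega$. This reads
\[
{\cal E}\le2\kappa+\int\rho\,(U*G-U_N)+\int\omega_1(U_N*G-U).
\]
Both $\rho$ and $\omega_1$ are bounded, $|V*G-V|\le Cs^2$, and $\|W*G-W\|_1\le Cs$. Therefore ${\cal E}\le C(\varepsilon^2/s^2+s+\varepsilon)$, and $s=\varepsilon^{2/3}$ gives ${\cal E}\le C\varepsilon^{2/3}$. The volume in (\ref{bath}) is at most $Cz\int(h_F-U)_+^{1/2}dx\le Cz$. Taking $z=\varepsilon^{1/3}$ gives $\eta\le C\varepsilon^{1/3}=O(N^{-1/9})$.

For the Woods-Saxon well take $\ell=r_0N^{1/3}$, so that the energy unit $(\varepsilon\ell)^{-2}$ is independent of $N$. Then $V=0$, $W$ is a square well of unit radius, and the edge of $W_N$ has width $O(\varepsilon)$. Weyl's law for the Dirichlet problem in a slightly smaller ball shows that the occupied levels lie at most $k_F^2/2+o(1)$ above the bottom of the well, in the original units. This verifies the assumptions.

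\medskip\noindent
{\it Atoms.} Take $\ell=1/(Z\varepsilon^2)\propto Z^{-1/3}$, and let $\bar E$ be the ground-state energy in units of $Z^2/\ell$. Put $D[w]=\frac12\iint w(x)w(y)|x-y|^{-1}$. This is a positive, translation-invariant quadratic form, so $D[w*G]\le D[w]$. We use four known facts, stated in the scaled variables.
\begin{enumerate}
\item The Lieb-Thirring inequality \cite{book}: $\int\rho^{5/3}\le C\int p^2n$.
\item The Lieb-Oxford inequality \cite{book}: the electron repulsion is at least $D[\rho]-CZ^{-2/3}\int\rho^{4/3}$.
\item Lieb's variational principle \cite{LiebVar}: $\bar E$ is at most the Hartree energy of any OBDM obeying the Pauli bound.
\item The neutral TF atom \cite{LS}: there is a radial $\varphi$, continuous for $x\ne0$, with $0<\varphi\le\min(|x|^{-1},C|x|^{-4})$, such that $\omega_1=\frac{4\pi}3(2\varphi)^{3/2}$ has integral one and $\varphi=|x|^{-1}-\omega_1*|x|^{-1}$.
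\end{enumerate}
The Fermi sea is defined by $h=p^2/2-\varphi$ and $h_F=0$.

We have $\bar E\le0$ and $\int\rho/|x|\le1+C\|\rho\|_{5/3}$. Fact 1 then bounds $\int p^2n$ and $\|\rho\|_{5/3}$, and hence $\int\rho^{4/3}$, uniformly in $Z$. By scaling, the $L^{5/2}$ norm of $|x|^{-1}-G*|x|^{-1}$ equals $Cs^{1/5}$. Define
\[
{\cal V}[w]=\int\Bigl(\frac{p^2}2-\frac1{|x|}\Bigr)w+D[w_1].
\]
Fact 2, fact 3 applied to $\sigma_\Omega$, and H\"older's inequality give
\[
{\cal V}[m]-\kappa-Cs^{1/5}-CZ^{-2/3}\le\bar E\le{\cal V}[\omega]+\kappa+Cs^{1/5}.
\]
By fact 4, ${\cal V}[m]-{\cal V}[\omega]={\cal E}+D[m_1-\omega_1]\ge{\cal E}$. The choice $s=\varepsilon^{10/11}$ yields ${\cal E}\le C\varepsilon^{2/11}$. The volume in (\ref{bath}) is at most
\[
C\int\min(\varphi^{3/2},z\varphi^{1/2})\,dx\le C\int\min(|x|^{-6},z|x|^{-2})\,dx\le Cz^{3/4}.
\]
Taking $z=\varepsilon^{8/77}$ gives $\eta\le C\varepsilon^{6/77}=O(Z^{-2/77})$.

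The second moments of $\omega$ are finite by fact 4. Appendix IV shows that $\langle{\bf r}^2\rangle\le CZ^{14}$, so $B\le CZ^{15}$. This completes the proof of Result 3.

\medskip\noindent
{\it The radius.} In all cases $\|\rho*G-\omega_1\|_1\le2\eta$. The Gaussian $G$ has weight $O(1/N)$ outside the radius $s\ln N$, and $s\ln N=O(N^{-\delta})$. Let $x_\theta$ be the radius enclosing the fraction $\theta$ of $\omega_1$. In the three examples $\omega_1$ is radial, and it is continuous and positive near $x_\theta$. The radial distribution functions of $\rho$ and $\omega_1$ therefore differ by $O(N^{-\delta})$ there, and $r=\ell\,[x_\theta+O(N^{-\delta})]$. For the oscillator, scaling the potential to $x^2/2$ requires $\ell\propto\varepsilon^{-1/2}\propto N^{1/6}$. With the two values of $\ell$ chosen above, this proves (\ref{radius}).

\section*{Appendix IV}

A few very distant electrons could change $S_r$ without affecting the energy. We exclude this with a lower bound on the ionization energy $\Gamma=E_{Z-1}-E_Z$, where $E_j$ is the ground-state energy of $j$ electrons. A much stronger bound, independent of $Z$, is reported in the preprint \cite{OAI}. The elementary estimate below is enough for our purpose.

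Let $Z\ge3$. By the HVZ and Zhislin theorems \cite{book}, $E_j$ is non-increasing in $j$, and ground states exist for $j\le Z$. Let $\Phi$ be a ground state of $Z-1$ electrons, and let $c_\phi$ annihilate an electron in a normalized spin-orbital $\phi\in H^2$. Define
\[
X_\phi=\langle c_\phi^\dagger\Phi,({\cal H}-E_{Z-1})c_\phi^\dagger\Phi\rangle,\qquad
Y_\phi=\langle c_\phi\Phi,({\cal H}-E_{Z-1})c_\phi\Phi\rangle .
\]
The variational principle gives $X_\phi\ge-\Gamma$ and $Y_\phi\ge0$.

The difference $X_\phi-Y_\phi$ is the expectation of $\{c_\phi,[{\cal H},c_\phi^\dagger]\}$ in $\Phi$. This equals the one-body energy of $\phi$, plus its direct interaction with $\Phi$, minus an exchange term. The exchange term is non-negative because the Coulomb kernel is positive definite. If $\rho_\Phi$ is the density of $\Phi$, normalized to $Z-1$, then
\[
X_\phi-Y_\phi\le\Bigl\langle\phi,\Bigl(-\frac12\nabla^2-\frac Z{|{\bf r}|}+\rho_\Phi*\frac1{|{\bf r}|}\Bigr)\phi\Bigr\rangle .
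\]

Sum over the spin-orbitals of hydrogen with principal quantum number $j\le J$. There are at most $2J^3$ of them, and their total density is spherically symmetric. By Newton's theorem, the summed direct term is at most $(Z-1)\sum_\phi\langle\phi,|{\bf r}|^{-1}\phi\rangle$. Hence
\[
\sum_\phi(X_\phi-Y_\phi)\le-\sum_{j\le J}\frac{2j^2}{2j^2}=-J .
\]

Let $\langle{\cal W}\rangle\ge0$ be the repulsion energy of $\Phi$. Over a complete orthonormal basis,
\[
\sum_\phi\|c_\phi\Phi\|^2=Z-1,\qquad
\sum_\phi\langle c_\phi\Phi,{\cal H}c_\phi\Phi\rangle=(Z-2)E_{Z-1}-\langle{\cal W}\rangle ,
\]
which is the removal-energy sum rule \cite{Koltun}. Since every $Y_\phi\ge0$, the sum over our orbitals obeys $\sum Y_\phi\le-E_{Z-1}\le Z^3/2$. Thus $-2J^3\Gamma\le-J+Z^3/2$, and $J=Z^3$ gives
\[
\Gamma\ge\tfrac14Z^{-6}.
\]

Now let $\Psi$ be a ground state of the neutral atom, and put $\zeta=\min(|{\bf r}_1|,R)$. The function $\zeta\Psi$ is antisymmetric in the other $Z-1$ electrons. Dropping the kinetic energy and the repulsion of the first electron, we find
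\[
\Gamma\langle\zeta^2\rangle-Z\langle\zeta\rangle\le\langle\zeta\Psi,({\cal H}-E_Z)\zeta\Psi\rangle=\tfrac12\langle|\nabla\zeta|^2\rangle\le\tfrac12 .
\]
Hence $\langle\zeta^2\rangle\le Z^2/\Gamma^2+1/\Gamma$. Letting $R\to\infty$ gives $\langle{\bf r}^2\rangle\le CZ^{14}$.

\section*{Appendix V}

Here we prove Result 4. In oscillator units let $a_s$ be the scattering length, $R=(15Na_s)^{1/5}$, and $\psi({\bf r})=R^{-3/2}u({\bf r}/R)$. The entropy sum is unchanged by this scaling. The function $u\ge0$ minimizes, at unit norm,
\[
R^{-4}\int|\nabla u|^2+{\cal F}[u],\qquad{\cal F}[u]=\int\Bigl(x^2u^2+\frac{4\pi}{15}u^4\Bigr).
\]
With $u_0^2=\frac{15}{8\pi}(1-x^2)_+$, expanding the square gives
\[
{\cal F}[u]-{\cal F}[u_0]=\frac{4\pi}{15}\int(u^2-u_0^2)^2+\int(x^2-1)_+u^2 .
\]

By convexity, the trial function $v=(u_0^2*G)^{1/2}$ has $\int|\nabla v|^2\le3/(4s^2)$ and ${\cal F}[v]\le{\cal F}[u_0]+3s^2$. Taking $s=1/R$, we obtain for $R\ge1$
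\[
\|\nabla u\|_2\le2R,\qquad\int x^2u^2\le C,\qquad\|u^2-u_0^2\|_2\le C/R .
\]
Since $u_0$ is supported in the unit ball,
\[
\|u-u_0\|_2^2\le\|u^2-u_0^2\|_1=2\int(u_0^2-u^2)_+\le C/R .
\]
The pairs $(u^2,u_0^2)$ and $(|\hat u|^2,|\hat u_0|^2)$ are therefore each within $CR^{-1/2}$ in $L^1$.

All four densities are bounded in $L^2$. For $|\hat u|^2$ this follows from the Sobolev inequality and $\int x^2u^2\le C$. Their first moments are at most $CR$. For $|\hat u_0|^2$ this follows from $\hat u_0\propto J_2(k)/k^2$.

For either pair $(w,w')$ put $\eta=\frac12\|w-w'\|_1$, $(1-\eta)w_0=\min(w,w')$ and $\eta w_\pm=(w-w')_\pm$. Jensen's inequality and comparison with an exponential density give
\[
-2\ln\|w_\pm\|_2\le H[w_\pm]\le C+3\ln\int|y|\,w_\pm(y)\,dy .
\]
Hence $|H[w_\pm]|\le C\ln(CR/\eta)$, and (\ref{mix}) yields $|H[w]-H[w']|\le C\eta\ln(CR/\eta)$. Therefore
\[
S=H[u_0^2]+H[|\hat u_0|^2]+O(R^{-1/2}\ln R).
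\]
The ratio $r/R$ tends to a positive constant, so doubling $N$ changes $A$ by an amount of order $r^2$. Both assertions follow.

\end{document}
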